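\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\InjRad}{InjRad}
\DeclareMathOperator{\Pl}{Pl}

\title[Quantum ergodicity uniformly in the genus and the energy]{Quantum ergodicity on hyperbolic surfaces, uniformly in the genus and the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantum ergodicity theorem for compact hyperbolic surfaces in which the surface and the spectral window vary together. It extends the theorem of Le Masson and Sahlsten from a fixed window to the whole spectrum. Benjamini--Schramm convergence is used only when the energy stays bounded, and the lower bound on the injectivity radius is replaced by a necessary and sufficient condition on short geodesics. For injectivity radius $R$ and frequency $S$, the quantum variance decays like $1/(R+\log S)$, uniformly in the genus and for all square integrable observables. On long windows the observables may even lie in $H^{-\alpha}$ for any $\alpha<1/2$, and the exponent $1/2$ is optimal. The proof studies the square of the kernel of a spectral projector and uses neither pseudodifferential operators nor an ergodic theorem.
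\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X=\Gamma\backslash\H$ be a compact connected orientable hyperbolic surface. Let $(\psi_j)$ be any orthonormal eigenbasis of its Laplacian, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, and write $\lambda_j=\frac14+s_j^2$ with $s_j\in[0,\infty)\cup i(0,\frac12]$. A \emph{window} is a compact interval $I\subset[0,\infty)$ of positive length $|I|$. Its right endpoint is always called $S$. We write $j\in I$ when $\operatorname{Re}s_j\in I$, so that a window containing $0$ includes all eigenvalues below $1/4$. Let $N(X,I)$ be the number of such $j$. For an observable $a$ with mean value $\bar a$, put
\[
V_X(I,a)=\sum_{j\in I}\big|\langle\psi_j,a\psi_j\rangle-\bar a\big|^2 .
\]
\emph{Quantum ergodicity} is the statement that $V_X(I,a)/N(X,I)$ tends to $0$. It has been studied in two different limits.

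In the \emph{eigenvalue aspect}, $X$ is fixed and $S\to\infty$. The theorem is due to Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Shn,Zel87,CdV}, and Zelditch obtained the rate $1/\log S$ for smooth observables \cite{Zel94}; see also \cite{Han,HR}. The constants in these estimates depend on the surface and on the smoothness of $a$.

In the \emph{level aspect}, $I$ is fixed and the surface grows. Following work on graphs \cite{AL,BLL}, Le Masson and Sahlsten \cite{LS17} proved quantum ergodicity for bounded observables and a fixed window $I\subset(0,\infty)$. They assume Benjamini--Schramm convergence to $\H$, a uniform spectral gap and a uniform lower bound on the injectivity radius. Their theorem has since been extended to rank one spaces and windows shrinking around a fixed energy \cite{ABL}, to surfaces with cusps \cite{LS24}, to higher rank \cite{BMMP}, to off-diagonal matrix elements \cite{Hip}, to Schr\"odinger operators \cite{HLMSU} and to pseudolocal observables \cite{AS}. All these theorems concern bounded energy. The explicit estimate of \cite[Theorem 1.5]{Hip}, for instance, carries a factor $S^4$.

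The extension to the whole spectrum is raised in \cite{Hip}, and the extension to its bottom in \cite{LS24}. Moreover, \cite[Section 1.3]{LS17} asks whether the low regularity of the observables can be carried over to large eigenvalues. We answer these questions for quantum ergodicity, with estimates that cover both limits and every regime between them. For comparison, a joint limit in weight and level is known for holomorphic newforms \cite{NPS}, and high frequency lower bounds for the mass that are uniform over coverings are proved in \cite{FGW}.

\subsection{Main results}
Put
\[
X_{<R}=\{z\in X:\InjRad_X(z)<R\},\qquad \Lambda(X)=\sum_{\ell(\gamma)\le1}\log\frac1{\ell(\gamma)},
\]
where $\gamma$ runs over unoriented primitive closed geodesics and $\ell(\gamma)$ is the length.

\begin{theorem}\label{thm:seq}
Let $(X_n)$ be a sequence of surfaces and $(I_n)$ any sequence of windows, with right endpoints $S_n$ and $\inf_n|I_n|>0$. Assume that $\inf_n\lambda_1(X_n)>0$ and that
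\begin{equation}\label{e:BS}
\frac{\Vol\big((X_n)_{<R}\big)}{(1+S_n)\Vol(X_n)}\longrightarrow0\qquad\text{for every }R>0 .
\end{equation}
Then
\begin{equation}\label{e:QE}
\sup_{\|a\|_\infty\le1}\frac{V_{X_n}(I_n,a)}{N(X_n,I_n)}\longrightarrow0
\end{equation}
if and only if
\begin{equation}\label{e:short}
\frac{\Lambda(X_n)}{(1+S_n)\Vol(X_n)}\longrightarrow0 .
\end{equation}
\end{theorem}

Condition \eqref{e:BS} is Benjamini--Schramm convergence when $S_n$ is bounded, and it is automatic when $S_n\to\infty$. Under the hypotheses of \cite[Theorem 1.1]{LS17}, both \eqref{e:BS} and \eqref{e:short} hold for every choice of windows, by Lemma \ref{lem:geom}(c). The conclusion of that theorem is therefore \emph{uniform over all windows} of length at least any fixed $\delta>0$.

At high energy, the theorem applies to every family with a uniform spectral gap whose systoles are at least $e^{-o(S_n)}$. This threshold is exact. If one non-separating geodesic of a fixed surface is pinched to length $\ell_n$, the gap persists \cite{SWY}, and for $S_n\to\infty$ we find that \eqref{e:QE} holds precisely when $\log(1/\ell_n)=o(S_n)$. It was known that short geodesics can destroy spectral convergence along a Benjamini--Schramm sequence \cite{GK,Dei}.

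The sufficiency in Theorem \ref{thm:seq} comes from an inequality with no hypothesis on the surface. For $a=\sum a_j\psi_j$ and $0\le\alpha\le\frac12$, define
\[
\|a\|_{[\alpha]}^2=\sum_{j\ge1}\big(\lambda_j^{-1}+\lambda_j^{-\alpha}\big)|a_j|^2 .
\]
This is an $H^{-\alpha}$ norm modulo constants. It contains all the dependence on the spectral gap, and $\|a\|_{[0]}^2\le(1+\lambda_1^{-1})\|a\|_2^2$. Let
\[
\Pl(I)=\frac1{2\pi}\int_I s\tanh(\pi s)\,ds
\]
be the Plancherel measure, so that $\Pl(I)\Vol(X)$ is the number of eigenvalues predicted by Weyl's law. Throughout, $\kappa=1/200$, and constants implied by $\lesssim$ are absolute unless a dependence is indicated.

\begin{theorem}\label{thm:all}
Let $0<\delta\le1$. For every surface $X$, every window with $|I|\ge\delta$, every $R\ge1$ and every $a\in L^\infty(X)$,
\[
\frac{V_X(I,a)}{\Pl(I)}\lesssim_\delta\frac{\|a\|_{[0]}^2}{R+\log(1+S)}
+\|a\|_\infty^2\left(\min\Big\{1,\frac{e^R}{(1+S)^{\kappa}}\Big\}\Vol(X_{<R})+\frac{\Lambda(X)}{1+S}\right).
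\]
\end{theorem}

Even for a fixed window this sharpens \cite[Theorem 1.2]{LS17}. The factor $e^{4R}/\ell_{\min}$ which multiplies $\Vol(X_{<R})$ there is reduced to $1+\log^+(1/\ell_{\min})$, where $\ell_{\min}$ is the injectivity radius. If the injectivity radius is bounded below, then the window may shrink and the observable may be a distribution.

\begin{theorem}\label{thm:rough}
Suppose that $R=\InjRad(X)\ge\ell_0>0$, and put $T=R+\log(1+S)$.
\begin{enumerate}
\item[(i)] If $|I|\ge1/T$ and $0\le\alpha<1/4$, then for all $a\in H^{-\alpha}(X)$,
\begin{equation}\label{e:rate}
V_X(I,a)\lesssim_{\ell_0,\alpha}\frac{\Pl(I)}{R+\log(1+S)}\,\|a\|_{[\alpha]}^2 .
\end{equation}
\item[(ii)] If $I=[0,S]$ with $S\ge1$, then \eqref{e:rate} holds for all $0\le\alpha<1/2$. At the endpoint,
\[
V_X([0,S],a)\lesssim_{\ell_0}S^2\bigg(\frac{\|a\|^2_{[1/2]}}{T}+\frac{\|a^\sharp\|^2_{[1/2]}}{R}\bigg),
\]
where $a^\sharp$ is the projection of $a$ to the eigenvalues larger than $(1+S)^\kappa$.
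\end{enumerate}
\end{theorem}

The estimate \eqref{e:rate} contains both the rate $1/R$ of \cite{LS17} and the rate $1/\log S$ of \cite{Zel94}. For expanders with $R\gtrsim\log\Vol(X)$, such as principal congruence coverings of a compact arithmetic surface \cite{KSV}, the rate is $1/\log((1+S)\Vol(X))$. On a fixed surface, part (ii) gives quantum ergodicity for every $a\in H^{-1/2}$, and in particular for every $a\in L^{4/3}$. The next theorem shows that this regularity is optimal, and that the rate is exact for quasimodes.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Suppose that an orientation-reversing isometric involution of $X$ fixes a closed geodesic pointwise. The arc length measure $a$ of this geodesic lies in $H^{-\alpha}$ for all $\alpha>1/2$, and there is an eigenbasis for which $V_X([0,S],a)\gtrsim_X S^2$ for all large $S$.
\item[(ii)] Given $\beta,\ell_0>0$, there are $C_0,T_0$ with the following property. Let $\lambda_1(X)\ge\beta$, $R=\InjRad(X)\ge\ell_0$, $\sigma\ge1$ and $T=R+\log(1+\sigma)\ge T_0$. Let $a$ be real and spanned by eigenfunctions with $0<\lambda_j\le(1+\sigma)^\kappa$. Then
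\[
\max_{(u_i)}\sum_i|\langle u_i,au_i\rangle|^2\asymp_{\beta,\ell_0}\frac{\sigma}{T^2}\,\|a\|^2_{[1/2]},
\]
the maximum being over orthonormal bases of $\operatorname{span}\{\psi_j:|s_j-\sigma|\le C_0/T\}$.
\end{enumerate}
\end{theorem}

\subsection{Further discussions}
The window in Theorem \ref{thm:sharp}(ii) has Plancherel measure of order $\sigma/T$. Hence no argument which resolves the spectrum only to precision $1/T$ can improve the factor $1/T$ in \eqref{e:rate}. We do not know whether exact eigenfunctions always do better. Nor do we know whether Theorem \ref{thm:rough}(i) holds for $1/4\le\alpha<1/2$, and we treat only observables on the surface, not on phase space. The average over $j$ in \eqref{e:QE} cannot be dropped, because eigenfunctions lifted to a tower of coverings remain periodic; compare \cite{ABL}.

The quantity $\|a\|_{[1/2]}^2$ plays the part of the classical variance in the prediction of Feingold and Peres \cite{FP}, and the gain of half a derivative parallels the averaging lemmas of kinetic theory \cite{GLPS}. The reflection in Theorem \ref{thm:sharp}(i) is the familiar obstruction to quantum ergodic restriction \cite{TZ}.

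\medskip
\textit{Organisation of the paper.} Section \ref{sec:prelim} collects the tools and Section \ref{sec:strategy} outlines the argument. In Section \ref{sec:red} we deduce Theorems \ref{thm:all} and \ref{thm:rough} from three propositions. Two of them are proved in Sections \ref{sec:HS} and \ref{sec:mult}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Section \ref{sec:count} contains the third proposition and the proof of Theorem \ref{thm:seq}.

\section{Harmonic analysis and the thin part}\label{sec:prelim}

Standard facts are taken from \cite{Bus,Iwa}. We write $\langle x\rangle=1+|x|$ and $p(s)=s\tanh(\pi s)$, and we put $\Pl(h)=\frac1{2\pi}\int_0^\infty hp\,ds$ for a function $h$. The density $p$ increases on $[0,\infty)$ and satisfies $p(cs)\le c^2p(s)$ for $c\ge1$. Therefore $\Pl(I)\asymp|I|\,p(S)$, and $\Pl(I)\asymp_\delta|I|(1+S)$ when $|I|\ge\delta$.

\subsection{Spherical functions}
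Let $\phi_s(r)$ be the radial eigenfunction on $\H$ with eigenvalue $\lambda=\frac14+s^2\ge0$ and $\phi_s(0)=1$. It satisfies $|\phi_s|\le1$.

\begin{lemma}\label{lem:sph}
We have
\begin{enumerate}
\item[(a)] $p(s)\,\phi_s(r)^2\sinh r\le2/\pi$ for $s>0$;
\item[(b)] $\int_0^\infty|\phi_s(r)|\,dr\lesssim\lambda^{-1}+\lambda^{-1/4}$ for $\lambda>0$;
\item[(c)] $|1-\phi_s(r)|\le\lambda r^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use Sonin's classical argument. The function $u=\sqrt{\sinh r}\,\phi_s$ solves $u''+qu=0$ with $q=s^2+1/(4\sinh^2r)$. As $q$ decreases, $u^2+u'^2/q$ increases. Its limit at infinity is $2|c(s)|^2=2/(\pi p(s))$, where $c(s)=\Gamma(is)/(\sqrt\pi\,\Gamma(\frac12+is))$ is the Harish-Chandra function.

For $\lambda\ge1$, (b) follows from (a). For $\lambda<1$, put $b=\min(\lambda,\frac14)$, so that $|\operatorname{Im}s|\le\frac12-b$. Mehler's formula $\phi_s(r)=\frac{\sqrt2}\pi\int_0^r\cos(su)(\cosh r-\cosh u)^{-1/2}du$ gives
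\[
|\phi_s(r)|\le\phi_{i(1/2-b)}(r)=\frac1\pi\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-b}\,d\theta\lesssim e^{-br},
\]
because $\cosh r-\sinh r\cos\theta\ge e^r\sin^2(\theta/2)$. This proves (b). Finally, integrating $(\phi_s'\sinh r)'=-\lambda\phi_s\sinh r$ gives $|\phi_s'|\le\lambda r/2$, and (c) follows.
\end{proof}

\subsection{Test functions}
Let $\sigma\ge0$ and $t>0$. An even function $h$ has \emph{type} $(\sigma,t)$ if $g(u)=\frac1{2\pi}\int_\R h(s)e^{-isu}ds$ is real, smooth and supported in $[-t,t]$, and
\[
|h(s)|\lesssim(1+t|s-\sigma|)^{-10}\qquad(s\ge0).
\]
Estimates for such $h$ may depend on the constant in this bound. The inverse Selberg transform $k(r)=\frac1{2\pi}\int_0^\infty h(s)\phi_s(r)p(s)\,ds$ is supported in $[0,t]$. We have $k(0)=\Pl(h)$, $\|k\|_{L^2(\H)}^2=\Pl(h^2)$ and
\begin{equation}\label{e:pretrace}
K(z,w):=\sum_{\gamma\in\Gamma}k(d(z,\gamma w))=\sum_jh(s_j)\psi_j(z)\overline{\psi_j(w)} .
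\end{equation}
Put $P=p(\sigma+1/t)/t$. Since $p(s)\le(1+t|s-\sigma|)^2p(\sigma+1/t)$, we have $\Pl(|h|)+\Pl(h^2)\lesssim P$. The Cauchy--Schwarz inequality and Lemma \ref{lem:sph}(a) then give
\begin{equation}\label{e:kbound}
k(r)^2\sinh r\le\pi^{-2}\Pl(|h|)\int_0^\infty|h|\,ds\lesssim P/t .
\end{equation}
For $t\ge1$ the right side is $O(\langle\sigma\rangle)$.

Fix an even function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$, whose Fourier transform is smooth, non-negative and supported in $[-\frac12,\frac12]$. Our standard function of type $(\sigma,t)$ is
\[
h_{\sigma,t}(s)=\big(\eta(t(s-\sigma))+\eta(t(s+\sigma))\big)^2 .
\]
The expression being squared is real on $\R\cup i\R$, so $h_{\sigma,t}(s_j)\ge0$ for all $j$. Also $h_{\sigma,t}\ge1$ on $[\sigma-1/t,\sigma+1/t]$, and $h_{0,t}\ge1$ on $i\R$.

\subsection{The thin part}

\begin{lemma}\label{lem:geom}
Let $0<\rho\le1\le t$.
\begin{enumerate}
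\item[(a)] If $\InjRad_X(z)\ge\rho$, then $\#\{\gamma\in\Gamma:d(z,\gamma z)\le r\}\lesssim e^r\rho^{-2}$.
\item[(b)] $\Vol(X_{<\rho})\lesssim\rho\Vol(X_{<1})$.
\item[(c)] The number of primitive closed geodesics of length at most $t$ is $O(e^t\Vol(X_{<t}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by packing discs of radius $\rho$.

By the collar theorem \cite[Theorem 4.1.6]{Bus}, for $\rho\le\operatorname{arcsinh}1$ the set $X_{<\rho}$ is a disjoint union of annuli, one around each primitive closed geodesic of length $\ell<2\rho$. Such an annulus is given by $\sinh(\ell/2)\cosh d(z,\gamma)<\sinh\rho$ and has area
\[
\frac{2\ell}{\sinh(\ell/2)}\sqrt{\sinh^2\rho-\sinh^2(\ell/2)} .
\]
Taking $\rho=\operatorname{arcsinh}1$ shows that at most $\Vol(X_{<1})$ primitive closed geodesics have length $\le1$. For $\rho\le\frac12$ each annulus has area $O(\rho)$. This gives (b), which is trivial for $\rho>\frac12$.

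A primitive closed geodesic with length in $(1,t]$ cannot lie in $X_{<1/2}$, so it passes through a point of injectivity radius at least $\frac12$. Every point $z$ within distance $\frac14$ of that point has $\InjRad_X(z)\ge\frac14$, and carries a loop of length at most $t+\frac12$ freely homotopic to the geodesic. In particular $z\in X_{<t}$. By (a), each $z$ arises from $O(e^t)$ geodesics. Integrating over $z$ proves (c).
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

\begin{enumerate}
\item As in \cite{BLL,LS17}, the variance is bounded by a Hilbert--Schmidt norm. We cut the window into pieces of length $1/t$. On each piece the norm is the quadratic form with kernel $K(z,w)^2$.
\item Squaring the sum in \eqref{e:pretrace} produces a diagonal part, which is convolution with the radial function $k^2$. Its Selberg transform gains a factor $1/t$ on non-constant functions, and it decays at high frequency.
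\item The other terms come from pairs of distinct geodesic segments with the same endpoints. They are absent when $t$ is below the injectivity radius. At high energy they oscillate, and for slowly varying observables they are negligible up to $t=\kappa\log(1+S)$. The rapidly varying part of the observable is handled with a small $t$, using the decay from step (2).
\item The observable is first removed from the thin part. The mass that the eigenfunctions place there is computed by the trace formula, and this is the source of $\Lambda(X)$.
\end{enumerate}

\section{Reduction of the proofs of Theorems \ref{thm:all} and \ref{thm:rough}}\label{sec:red}

Let $h$ have type $(\sigma,t)$, and let $f=\sum f_j\psi_j$ be real and bounded. For $\lambda=\frac14+\tau^2\ge0$ define
\[
Q_h(f)=\sum_{j,l}h(s_j)h(s_l)|\langle\psi_j,f\psi_l\rangle|^2,\qquad
m_h(\lambda)=2\pi\int_0^\infty k(r)^2\phi_\tau(r)\sinh r\,dr .
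\]

\begin{prop}\label{p:HS}
Suppose that $f$ vanishes on $X_{<\rho}$. If $\rho\ge t$, then $Q_h(f)=\sum_jm_h(\lambda_j)|f_j|^2$. If $\rho\le1\le t$ and $f$ is smooth, then
\[
\Big|Q_h(f)-\sum_jm_h(\lambda_j)|f_j|^2\Big|\lesssim e^{7t}\rho^{-3}\langle\sigma\rangle^{8/9}\|f\|_2\|f\|_{H^1}.
\]
\end{prop}

\begin{prop}\label{p:mult}
We have
\begin{equation}\label{e:m1}
|m_h(\lambda)|\lesssim P\min\{1,\ t^{-1}(\lambda^{-1}+\lambda^{-1/4})\}.
\end{equation}
If $\lambda\ge\beta>0$, $t\ge t_0>0$ and $\tau_0=\operatorname{Re}\tau\ge0$, then
\begin{equation}\label{e:m2}
|m_h(\lambda)|\lesssim_{\beta,t_0}\frac{\langle\sigma\rangle^2}{t^2\langle\tau_0\rangle\langle2\sigma+\tau_0\rangle^{1/2}\langle2\sigma-\tau_0\rangle^{1/2}} .
\end{equation}
If moreover $h=h_{\sigma,t}$ with $\sigma,t\ge1$ and $\tau_0\le2\sigma$, then $m_h(\lambda)$ is positive and comparable to the right side of \eqref{e:m2}.
\end{prop}

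\begin{prop}\label{p:thin}
Let $t\ge1$, $0<\rho\le\infty$ and $\rho_1=\min(1,\rho)$, with $X_{<\infty}=X$. Then
\[
\sum_jh(s_j)\int_{X_{<\rho}}|\psi_j|^2=\Pl(h)\Vol(X_{<\rho})+2g(0)\Lambda(X)+O_t\big(\rho_1^{-3}\langle\sigma\rangle^{1/2}\Vol(X_{<t})\big).
\]
\end{prop}

We first combine Propositions \ref{p:HS} and \ref{p:mult}. Put $L=1+S$ and
\begin{gather*}
W(f)=\sum_{j\in I}|\langle\psi_j,f\psi_j\rangle|^2,\qquad \Pl_t(I)=(|I|+1/t)\,p(S+1/t),\\
E_t(f)=\sum_{j\ge0}\min\{1,\ t^{-1}(\lambda_j^{-1}+\lambda_j^{-1/4})\}|f_j|^2 .
\end{gather*}
Then $V_X(I,a)=W(a-\bar a)$, and $W^{1/2}$ and $E_t^{1/2}$ are seminorms. We will use the following facts:
\begin{itemize}
\item $E_t(f)\le\|f\|_2^2$, and $E_t(f)\le\|f\|^2_{[1/4]}/t$ if $\bar f=0$;
\item $\|f\|_{[\alpha']}^2\le2\|f\|_{[\alpha]}^2$ if $\alpha\le\alpha'$;
\item $\Pl_t(I)\lesssim_c\Pl(I)$ if $t|I|\ge c$, because $S\ge|I|$.
\end{itemize}

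\begin{lemma}\label{lem:cover}
Let $f$ be real and bounded, and vanish on $X_{<\rho}$. If $\rho\ge t$, put $\mathcal E=0$. If instead $\rho\le1\le t$ and $f$ is smooth, put $\mathcal E=(1+t|I|)e^{7t}\rho^{-3}L^{8/9}\|f\|_2\|f\|_{H^1}$. In both cases
\[
W(f)\lesssim\Pl_t(I)E_t(f)+\mathcal E .
\]
If $I=[0,S]$, $S\ge1$, $t\ge t_0$ and $\bar f=0$, then also $W(f)\lesssim_{t_0}\Pl_t(I)\|f\|^2_{[1/2]}/t+\mathcal E$.
\end{lemma}

\begin{proof}
Let $\sigma_i=\min I+i/t$, $i\ge0$, be the points of this form in $I$. There are at most $1+t|I|$ of them. Put $h_i=h_{\sigma_i,t}$. Every term of $Q_{h_i}(f)$ is non-negative, and each $j\in I$ has $h_i(s_j)\ge1$ for some $i$. So $W(f)\le\sum_iQ_{h_i}(f)$. Proposition \ref{p:HS} and \eqref{e:m1} give the first claim.

For the second, apply \eqref{e:m2} when $\lambda\ge1$:
\[
\sum_i|m_{h_i}(\lambda)|\lesssim_{t_0}\frac{S^{3/2}}{t^2\langle\tau\rangle}\sum_i\langle2\sigma_i-\tau\rangle^{-1/2}\lesssim_{t_0}\frac{S^2}{t\sqrt\lambda}.
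\]
Here $S^2\lesssim\Pl_t(I)$. For $\lambda<1$ we keep the bound \eqref{e:m1}.
\end{proof}

In the two proofs below we take $a$ real, by treating its real and imaginary parts separately.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Constants may depend on $\delta$. For $\rho>0$, write $a-\bar a=u+f$ with $u=(a-\bar a)\1_{X_{<\rho}}$. Cover $I$ with the functions $h_{\sigma_i,1}$ as above and apply Proposition \ref{p:thin}. Since $\int_{X_{<\rho}}|\psi_j|^2\le1$, we obtain
\begin{equation}\label{e:u}
\begin{aligned}
W(u)&\le4\|a\|_\infty^2\sum_{j\in I}\int_{X_{<\rho}}|\psi_j|^2\\
&\lesssim\Pl(I)\|a\|_\infty^2\Big(\Vol(X_{<\rho})+\frac{\Lambda(X)}L+\frac{\Vol(X_{<1})}{\rho_1^3L^{1/2}}\Big).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{e:Ef}
E_t(f)\le2E_t(a-\bar a)+2\|u\|_2^2\lesssim\|a\|_{[0]}^2/t+\|a\|_\infty^2\Vol(X_{<\rho}).
\end{equation}

If $R\ge\kappa\log L$, take $\rho=t=R$. Then $R+\log L\lesssim R$ and the minimum in the theorem equals $1$. The claim follows from \eqref{e:u}, \eqref{e:Ef} and Lemma \ref{lem:cover} with $\mathcal E=0$.

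Now suppose that $1\le R<\kappa\log L$. Set
\[
t=\kappa\log L,\qquad r_0=L^{-\kappa}=e^{-t},\qquad\rho=2r_0<1,\qquad\eps=r_0^6 .
\]
Let $f'$ be the convolution of $f$ with a smooth radial probability density on $\H$ which is supported in a disc of radius $\eps$ and whose gradient has $L^1$ norm $O(1/\eps)$. Put $f''=f-f'$. The injectivity radius is $1$-Lipschitz, so $f'$ and $f''$ vanish on $X_{<r_0}$.

The convolution multiplies $\psi_j$ by an average of $\phi_{s_j}(r)$ over $r\le\eps$. Hence $|f_j'|\le|f_j|$, and $|f''_j|\lesssim\min(1,\eps^2\lambda_j)|f_j|$ by Lemma \ref{lem:sph}(c). It follows that $f''$ has mean zero and
\[
E_t(f')\le E_t(f),\qquad\|f'\|_{H^1}\lesssim\eps^{-1}\|f\|_2,\qquad\|f''\|_{[1/4]}^2\lesssim\eps^{1/2}\|f\|_2^2 .
\]

Apply Lemma \ref{lem:cover} to $f'$ with time $t$. Since $t\le L^\kappa$, its error term is
\[
\mathcal E\lesssim t|I|L^{8/9+16\kappa}\|f\|_2^2\lesssim\Pl(I)\,r_0\|f\|_2^2 .
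\]
Apply it to $f''$ with time $r_0$, for which $\mathcal E=0$. Since $\Pl_{r_0}(I)\lesssim r_0^{-1}\Pl(I)$, we get
\[
W(f'')\lesssim\Pl(I)\,r_0^{-2}\eps^{1/2}\|f\|_2^2=\Pl(I)\,r_0\|f\|_2^2 .
\]
Now $r_0\|f\|_2^2\le\|a\|_{[0]}^2/t$ and $R+\log L\lesssim t$. By Lemma \ref{lem:geom}(b), the volume terms in \eqref{e:u} and \eqref{e:Ef} are $O(L^{-\kappa}\Vol(X_{<1}))$. This is within the bound claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Constants may depend on $\ell_0$ and $\alpha$. By density we may take $a$ smooth, and we may assume $\bar a=0$. Put $\alpha_0=1/4$ in part (i) and $\alpha_0=1/2$ in part (ii). In both parts $T|I|\gtrsim1$. Since $X_{<R}$ is empty, Lemma \ref{lem:cover} with $\rho=t=R$ gives
\begin{equation}\label{e:timeR}
W(f)\lesssim\Pl_R(I)\,\|f\|^2_{[\alpha_0]}/R
\end{equation}
for every smooth real $f$ of mean zero. If $\kappa\log L\le\max(R,1)$, then $T\lesssim R$ and $\Pl_R(I)\lesssim\Pl(I)$, so \eqref{e:timeR} proves the theorem.

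Otherwise put $t=\kappa\log L>1$. Then $t\asymp T$ and $\Pl(I)\asymp|I|L$. The function $a^\flat=a-a^\sharp$ involves only eigenvalues at most $L^\kappa$, so
\begin{equation}\label{e:flat}
\|a^\flat\|_2\|a^\flat\|_{H^1}\lesssim L^\kappa\|a\|^2_{[1/2]} .
\end{equation}
Lemma \ref{lem:cover} with $\rho=\min(1,\ell_0)$ gives
\[
W(a^\flat)\lesssim\Pl(I)\|a\|^2_{[\alpha_0]}/t+t|I|L^{8/9+8\kappa}\|a\|^2_{[1/2]}\lesssim\Pl(I)\|a\|^2_{[\alpha_0]}/T .
\]
To $a^\sharp$ we apply \eqref{e:timeR}. This already yields the endpoint estimate in (ii). For $\alpha<\alpha_0$ we use
\[
\|a^\sharp\|^2_{[\alpha_0]}\lesssim L^{-\kappa(\alpha_0-\alpha)}\|a\|^2_{[\alpha]},\qquad\Pl_R(I)/R\lesssim(1+|I|)L\lesssim T\Pl(I).
\]
As $T\lesssim\log L$, we have $T^2L^{-\kappa(\alpha_0-\alpha)}\lesssim1$, and \eqref{e:rate} follows.
\end{proof}

\section{Hilbert--Schmidt norm and geodesic loops}\label{sec:HS}

We prove Proposition \ref{p:HS}. Let $D$ be a fundamental domain, and regard $f$ as a $\Gamma$-invariant function on $\H$. By \eqref{e:pretrace} and unfolding,
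\begin{equation}\label{e:unfold}
Q_h(f)=\int_D\int_Df(z)f(w)K(z,w)^2\,dw\,dz=\int_Df(z)\sum_{\gamma\in\Gamma}J(z,\gamma z)\,dz,
\end{equation}
where
\[
J(z,z')=\int_\H f(w)\,k(d(z,w))\,k(d(z',w))\,dw .
\]
The term $\gamma=\mathrm{id}$ is the quadratic form of convolution with $k^2$, so it equals $\sum_jm_h(\lambda_j)|f_j|^2$. Since $J(z,z')=0$ for $d(z,z')\ge2t$, there is no other term when $\rho\ge t$. For the remaining case we need cancellation in $J$.

\begin{lemma}\label{lem:J}
Let $\rho\le1\le t$, let $f$ be smooth, and let $d=d(z,z')\in[2\rho,2t]$. With $B=B(z,t)\subset\H$,
\[
|J(z,z')|\lesssim e^{4t}\rho^{-1}\langle\sigma\rangle^{8/9}\|f\|_{H^1(B)} .
\]
\end{lemma}

\begin{proof}
Let $(r,\theta)$ be the polar coordinates of $w$ about $z$, with $z'$ in the direction $\theta=0$. Put $r'=d(z',w)$ and $\omega=\sinh r\sin\theta$. Then $|\omega|$ is the hyperbolic sine of the distance from $w$ to the geodesic through $z$ and $z'$. The law of cosines gives $\partial_\theta\cosh r'=\omega\sinh d$.

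Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $0<\eps\le1$. Split $J=J_1+J_2$ by inserting $\chi(\omega/\eps)$ and $1-\chi(\omega/\eps)$.

\emph{Near the geodesic.} Since $\max(r,r')\ge d/2\ge\rho$, the bound \eqref{e:kbound} gives
\[
k(r)^2k(r')^2\lesssim\frac{\langle\sigma\rangle^2}{\rho}\Big(\frac1{\sinh r}+\frac1{\sinh r'}\Big).
\]
Moreover,
\[
\int_{|\omega|\le2\eps}\frac{dw}{\sinh r}\lesssim\int_0^\infty\min\Big\{1,\frac\eps{\sinh r}\Big\}\,dr\le\eps^{1/2}\int_0^\infty\frac{dr}{\sqrt{\sinh r}}\lesssim\eps^{1/2}.
\]
The same holds with $r'$ in place of $r$, by symmetry. The Cauchy--Schwarz inequality yields
\[
|J_1|\lesssim\rho^{-1/2}\langle\sigma\rangle\eps^{1/4}\|f\|_{L^2(B)} .
\]

\emph{Away from the geodesic.} Put $\Psi(r)=\int_0^rk(u)\sinh u\,du$, so that $\partial_\theta\Psi(r')=k(r')\,\omega\sinh d$. The radial function $v=\Delta^{-1}k\in L^2(\H)$ satisfies $\Psi=-v'\sinh r$. By Plancherel's theorem,
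\[
\|\Psi/\sinh r\|^2_{L^2(\H)}=\|\nabla v\|_2^2=\frac1{2\pi}\int_0^\infty\frac{h(s)^2p(s)}{\frac14+s^2}\,ds\lesssim\langle\sigma\rangle^{-1}.
\]
On $B$ we have $r'\le3t$, and therefore $\|\Psi(r')\|_{L^2(B)}\lesssim e^{3t}\langle\sigma\rangle^{-1/2}$.

Let $\zeta(x)=(1-\chi(x/\eps))/x$, so that $|\zeta|+|\zeta'|\lesssim\eps^{-2}$. The factor $k(r)$ does not depend on $\theta$. Integration by parts in $\theta$ therefore gives
\[
J_2=-\frac1{\sinh d}\int_Bk(r)\,\Psi(r')\,\partial_\theta\big(f\zeta(\omega)\big)\,dw .
\]
Here $|\partial_\theta(f\zeta(\omega))|\lesssim\eps^{-2}(|f|+|\nabla f|)\sinh r$, and $|k(r)|\sinh r\lesssim\langle\sigma\rangle^{1/2}e^{t/2}$ by \eqref{e:kbound}. Hence
\[
|J_2|\lesssim\rho^{-1}e^{4t}\eps^{-2}\|f\|_{H^1(B)} .
\]
The choice $\eps=\langle\sigma\rangle^{-4/9}$ proves the lemma.
\end{proof}

If $f(z)\ne0$, then $\InjRad_X(z)\ge\rho$. By Lemma \ref{lem:geom}(a), $O(e^{2t}\rho^{-2})$ elements $\gamma\ne\mathrm{id}$ contribute to \eqref{e:unfold}, and Lemma \ref{lem:J} applies to each of them. Finally,
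\[
\int_D\|f\|^2_{H^1(B(z,t))}\,dz=\Vol(B(z,t))\,\|f\|^2_{H^1(X)}\lesssim e^t\|f\|^2_{H^1(X)} .
\]
The Cauchy--Schwarz inequality in $z$ completes the proof of Proposition \ref{p:HS}.\qed

\section{Spectral action of the squared kernel}\label{sec:mult}

We prove Proposition \ref{p:mult}. Since $|\phi_\tau|\le1$, we have $|m_h(\lambda)|\le\Pl(h^2)\lesssim P$. The other half of \eqref{e:m1} follows from \eqref{e:kbound} and Lemma \ref{lem:sph}(b).

The finer estimate uses the integral of three spherical functions. For real $s,s',\tau$,
\begin{equation}\label{e:triple}
\mathcal C(s,s',\tau):=\int_\H\phi_s\phi_{s'}\phi_\tau
=\frac1{2\pi}\,\frac{\prod_{\pm,\pm,\pm}\Gamma\big(\frac14+\frac i2(\pm s\pm s'\pm\tau)\big)}{\prod_{x=s,s',\tau}\Gamma(\frac12+ix)\Gamma(\frac12-ix)} .
\end{equation}
This is the case $d=2$ of the main formula of \cite{BEGMP}; see also \cite{Miz}. Both sides are holomorphic for $|\operatorname{Im}\tau|<\frac12$, so the identity holds whenever $\lambda>0$. In that range $\phi_0^2|\phi_\tau|$ is integrable on $\H$, and Fubini's theorem gives
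\begin{equation}\label{e:mC}
m_h(\lambda)=\frac1{4\pi^2}\int_0^\infty\!\!\int_0^\infty h(s)h(s')\,\mathcal C(s,s',\tau)\,p(s)p(s')\,ds\,ds' .
\end{equation}

Let $\lambda\ge\beta$ and $s,s'\ge0$. The Gamma factors in \eqref{e:triple} are positive or occur in conjugate pairs, so $\mathcal C>0$. Stirling's formula gives
\[
\mathcal C(s,s',\tau)\asymp_\beta e^{-\pi\Omega}\prod_{\pm,\pm}\langle s\pm s'\pm\tau_0\rangle^{-1/2},\qquad
\Omega=(\tau_0-s-s')_++(|s-s'|-\tau_0)_+ .
\]
For the upper bound we discard $e^{-\pi\Omega}$ and write $s=\sigma+u$, $s'=\sigma+u'$. From $\langle x+y\rangle^{-1}\le\langle y\rangle\langle x\rangle^{-1}$ and $p(s)\le\langle\sigma\rangle\langle u\rangle$ we get
\[
\mathcal C(s,s',\tau)\,p(s)p(s')\lesssim_\beta\frac{\langle\sigma\rangle^2\langle u\rangle^3\langle u'\rangle^3}{\langle\tau_0\rangle\langle2\sigma+\tau_0\rangle^{1/2}\langle2\sigma-\tau_0\rangle^{1/2}} .
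\]
As $\int_0^\infty|h(s)|\langle s-\sigma\rangle^3ds\lesssim_{t_0}1/t$, this proves \eqref{e:m2}.

When $h=h_{\sigma,t}$, the integrand of \eqref{e:mC} is non-negative, and we may restrict it to $s,s'\in[\sigma,\sigma+1/t]$. If $\sigma,t\ge1$ and $\tau_0\le2\sigma$, then on this square $h\ge1$, $p\asymp\sigma$ and $\Omega\le1$. The lower bound follows.\qed

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) The Sobolev trace theorem gives $a\in H^{-\alpha}$ for $\alpha>1/2$. Choose an eigenbasis of functions that are even or odd under the involution. Take a disc disjoint from its mirror image and extend its Dirichlet eigenfunctions to odd functions. The min-max principle then shows that $\gtrsim_XS^2$ odd eigenfunctions have $\operatorname{Re}s_j\le S$, for large $S$. Each of them vanishes on the geodesic, and so contributes $\bar a^2>0$ to $V_X([0,S],a)$.

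(ii) Constants may depend on $\beta$ and $\ell_0$. Put $L=1+\sigma$, and let $1\le t\le\kappa T/2$. Then $t\le R$ or $t\le\kappa\log L$. For $h$ of type $(\sigma,t)$, the error in Proposition \ref{p:HS} vanishes in the first case. In the second it is
\[
O\big(L^{8/9+8\kappa}\|a\|^2_{[1/2]}\big)=O\big(e^{-t}\sigma\|a\|^2_{[1/2]}\big),
\]
as in \eqref{e:flat}. The frequencies of $a$ satisfy $\tau_0\le\frac32\sigma$, so for them the right side of \eqref{e:m2} is comparable to $\sigma t^{-2}(\lambda^{-1}+\lambda^{-1/2})$. With $Z_t=\sigma t^{-2}\|a\|^2_{[1/2]}$, we conclude that
\begin{equation}\label{e:two}
|Q_h(a)|\lesssim Z_t,\qquad\text{and}\qquad Q_{h_{\sigma,t}}(a)\gtrsim Z_t\ \text{ if $t$ is large enough.}
\end{equation}

Now fix $t=\kappa T/2$ and $h=h_{\sigma,t}$. For $1\le A<t$ let $\mathcal W=\{j:|s_j-\sigma|\le A/t\}$. These $s_j$ are real. The function
\[
\tilde h(s)=\Big(1+\frac{t^2(s^2-\sigma^2)^2}{\sigma^2}\Big)h(s)
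\]
also has type $(\sigma,t)$, with an absolute constant. It satisfies $\tilde h(s_j)\ge h(s_j)\ge0$ for all $j$, and $\tilde h(s_j)\ge A^2h(s_j)$ for $j\notin\mathcal W$. So the terms of $Q_h(a)$ with an index outside $\mathcal W$ add up to at most $A^{-2}Q_{\tilde h}(a)\lesssim A^{-2}Z_t$.

Choose $A$ large, and then $T_0$ large. Since $h$ is bounded on $\R$, \eqref{e:two} gives
\[
Z_t\lesssim\sum_{j,l\in\mathcal W}|\langle\psi_j,a\psi_l\rangle|^2\le Q_{h_{\sigma,t/A}}(a)\lesssim A^2Z_t .
\]
The middle term is the squared Hilbert--Schmidt norm of the compression of $a$ to the span of the $\psi_j$ with $j\in\mathcal W$. It bounds $\sum_i|\langle u_i,au_i\rangle|^2$ for every orthonormal basis of this span, with equality for a basis that diagonalises the compression. Take $C_0=2A/\kappa$.
\end{proof}

\section{Number of eigenvalues and mass of the thin part}\label{sec:count}

The appearance of $\log(1/\ell)$ in the eigenvalue count of a degenerating surface is classical; see \cite{JZ}. We need it uniformly in the genus and the energy.

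\begin{proof}[Proof of Proposition \ref{p:thin}]
The Selberg trace formula reads
\[
\sum_jh(s_j)=\Pl(h)\Vol(X)+\sum_\gamma\sum_{m\ge1}\frac{\ell(\gamma)\,g(m\ell(\gamma))}{\sinh(m\ell(\gamma)/2)},
\]
where $\gamma$ runs over unoriented primitive closed geodesics. Only terms with $m\ell(\gamma)\le t$ occur. The decay of $h$ gives $|g|\lesssim1$ and $|g'|\lesssim\langle\sigma\rangle$.

A geodesic of length $\ell>1$ contributes $O_t(1)$. For $\ell\le1$ we have $\ell/\sinh(m\ell/2)=2/m+O(\ell)$, and
\[
\sum_{m\le t/\ell}\frac{|g(m\ell)-g(0)|}m\lesssim\sum_{m\le t/\ell}\frac{\min\{1,\langle\sigma\rangle m\ell\}}m\lesssim_t\log(2+\sigma).
\]
Such a geodesic therefore contributes $2g(0)\log(1/\ell)+O_t(\log(2+\sigma))$. Together with Lemma \ref{lem:geom}(c), this proves the case $\rho=\infty$.

For finite $\rho$ we subtract the integral of $K(z,z)$ over $X\setminus X_{<\rho}$. By \eqref{e:pretrace},
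\[
K(z,z)=\Pl(h)+\sum_{\gamma\ne\mathrm{id}}k(d(z,\gamma z)).
\]
The sum vanishes unless $z\in X_{<t}$. For $z\notin X_{<\rho}$ it is $O_t(\rho_1^{-3}\langle\sigma\rangle^{1/2})$, by \eqref{e:kbound} and Lemma \ref{lem:geom}(a).
\end{proof}

Now consider a sequence satisfying \eqref{e:BS}, with $|I_n|\ge\delta$ for some $\delta\in(0,1]$. We drop the index $n$ and put $L=1+S$ and $B=L\Vol(X)+\Lambda(X)$. Since $\Vol(X_{<R})\le\Vol(X)$, condition \eqref{e:BS} implies
\begin{equation}\label{e:BS2}
L^{-c}\,\Vol(X_{<R})/\Vol(X)\longrightarrow0\qquad\text{for all }c,R>0 .
\end{equation}

\begin{lemma}\label{lem:weyl}
There is $c_\delta>0$ such that, for each fixed $\rho\in(0,\infty]$,
\[
\sum_{j\in I}\int_{X_{<\rho}}|\psi_j|^2\ge c_\delta|I|\big(L\Vol(X_{<\rho})+\Lambda(X)\big)-o(|I|B).
\]
Moreover $N(X,I)\asymp_\delta|I|B$ for large $n$.
\end{lemma}

\begin{proof}
The upper bound for $N(X,I)$ follows from Proposition \ref{p:thin} with $\rho=\infty$, on covering $I$ by the functions $h_{\sigma_i,1}$. The lower bound is the case $\rho=\infty$ of the first claim.

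Let $N_0$ be the number of eigenvalues below $1/4$. Applied to $h_{0,t}$ with $t\ge1$, Proposition \ref{p:thin} gives
\[
N_0\lesssim t^{-1}(\Vol(X)+\Lambda(X))+O_t(\Vol(X_{<t})).
\]
Letting $n\to\infty$ and then $t\to\infty$ shows that $N_0=o(B)$.

We use a minorant in the manner of Beurling and Selberg. Put $b=\delta/4$ and
\[
F(x)=(1-x^2/b^2)\,\eta(tx)^2/\eta(0)^2,\qquad h(s)=F(s-\sigma)+F(s+\sigma),\qquad\sigma\ge b .
\]
As $\eta\le\eta(0)$, we have $h(s)\le\1_{\{|s-\sigma|<b\}}$ for $s\ge0$. The function $h$ has type $(\sigma,t)$ with a constant depending on $\delta$, and it is $O_{\delta,t}(1)$ on $i[0,\frac12]$.

For large $t$ we have $\int F\asymp1/t$ and $\int|xF(x)|\,dx\lesssim_\delta t^{-2}$. Since $p$ is even and Lipschitz,
\[
2\pi\Pl(h)=\int_\R F(x)\,p(\sigma+x)\,dx=p(\sigma)\int F+O_\delta(t^{-2}),\qquad g(0)=\frac1\pi\int F .
\]
We can thus fix $t=t(\delta)\ge1$ so that $\Pl(h)\gtrsim_\delta\langle\sigma\rangle$ and $g(0)\gtrsim_\delta1$ for all $\sigma\ge b$.

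The upper half of $I$ contains $\lfloor|I|/\delta\rfloor$ disjoint open intervals of length $2b$. Their centres $\sigma$ satisfy $\max(b,S/2)\le\sigma\le S$. Sum Proposition \ref{p:thin} over these centres. Each centre produces an error $O_{\delta,\rho}(L^{1/2}\Vol(X_{<t})+N_0)$, which is $o(B)$ by \eqref{e:BS2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Assume \eqref{e:short}, and let $\beta=\inf_n\lambda_1(X_n)$. By Lemma \ref{lem:weyl}, $N(X,I)\gtrsim_\delta\Pl(I)\Vol(X)$ for large $n$. For each fixed $R\ge1$, Theorem \ref{thm:all}, \eqref{e:BS2} and \eqref{e:short} give
\[
\limsup_{n\to\infty}\ \sup_{\|a\|_\infty\le1}\frac{V_X(I,a)}{N(X,I)}\lesssim_\delta\frac{1+\beta^{-1}}R .
\]
Letting $R\to\infty$ proves \eqref{e:QE}.

Conversely, suppose that \eqref{e:short} fails. Then $\Lambda(X)\ge\eps B$ along a subsequence, for some $\eps>0$. Take $a=\1_{X_{<\rho}}$ with $\rho\le1$ fixed. By Lemma \ref{lem:weyl}, along this subsequence
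\[
\frac1{N(X,I)}\sum_{j\in I}\langle\psi_j,a\psi_j\rangle\ge c\eps-o(1),
\]
where $c>0$ depends only on $\delta$. By Lemma \ref{lem:geom}(b), we can choose $\rho$ so that $\bar a\le c\eps/2$ on every surface. The Cauchy--Schwarz inequality now gives $V_X(I,a)/N(X,I)\ge(c\eps/2)^2-o(1)$, so \eqref{e:QE} fails.
\end{proof}

\end{document}
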